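\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{intthm}{Theorem}
\newtheorem{intcoro}[intthm]{Corollary}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Ll}{\mathbb L}
\newcommand{\GGG}{\mathscr G}
\newcommand{\HHH}{\mathscr H}
\newcommand{\MMM}{\mathscr M}
\newcommand{\SSS}{\mathscr S}
\newcommand{\TTT}{\mathscr T}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mft}{\mathfrak t}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
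\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of the homothety theorem]{A short proof of the homothety
theorem for Abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In November 2026, Baril Boudreau and Petersen carried Serre's uniform theorem on
homotheties over to finitely generated fields of positive characteristic. Their
proof rests on the maximality theorem of Cadoret, Hui and Tamagawa and on the
independence theorem of B\"ockle, Gajda and Petersen. We prove their result in
full without either theorem. Starting from Zarhin's classical work, we replace
the first by a study of one Frobenius element and a point count, and the second
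by a commutator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and previous work}

Let $A$ be an Abelian variety of dimension $g\ge1$ over a finitely generated
field $K$, and write $\Ll$ for the set of primes invertible in $K$. Put $n=2g$
and fix a basis of each Tate module $T_\ell(A)$. For a non-empty set
$L\subset\Ll$, the image of $\Gal(K)$ in $\prod_{\ell\in L}\GL_n(\Zz_\ell)$ is
called $G_L$, and $C_L\subset G_L$ consists of the elements whose components are
all homotheties. A subscript $\ell$ stands for $\{\ell\}$. The group $G_\ell$
has a Lie algebra $\mfg_\ell$ and a Zariski closure
$\GGG_\ell\subset\GL_{n,\Qq_\ell}$. For an algebraic subgroup $\MMM$ of
$\GL_{n,\Qq_\ell}$, the symbol $\MMM(\Zz_\ell)$ means
$\MMM(\Qq_\ell)\cap\GL_n(\Zz_\ell)$.

\begin{thm}{\bf (Bogomolov \cite{Bog}, Serre \cite{Se86})}
If $K$ is a number field, then the indices $[\Zz_\ell^\times:C_\ell]$ are finite
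and bounded, and $(\prod_\ell\Zz_\ell^\times)/C_\Ll$ has finite exponent.
\end{thm}

In the rest of the paper $K$ has characteristic $p>0$, and $q$ is the number of
elements of $K$ that are algebraic over $\Ff_p$. Two things change. First,
$C_\ell$ can be finite \cite{Za07}. The following hypothesis from \cite{BP1}
excludes this.

\begin{defi}
Condition {\rm(H)} is the requirement that $\mathrm{Id}\in\mfg_\ell$ for all
$\ell\in\Ll$.
\end{defi}

Second, the cyclotomic character has small image. The Weil pairing of a
polarization makes $\GGG_\ell$ a group of symplectic similitudes. Its multiplier
$m$ sends a homothety $a$ to $a^2$ and induces the cyclotomic character on
$\Gal(K)$. Hence $m(G_L)$ is the closure $\langle q_L\rangle$ of $q^{\Zz}$ in
$\prod_{\ell\in L}\Zz_\ell^\times$. The groups to compare with $G_L$ and $C_L$
are therefore
\[
\GGG_L^{(q)}=\Big\{y\in\prod_{\ell\in L}\GGG_\ell(\Zz_\ell):
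m(y)\in\langle q_L\rangle\Big\},\qquad
\HHH_L^{(q)}=\Big\{a\in\prod_{\ell\in L}\Zz_\ell^\times:
a^2\in\langle q_L\rangle\Big\}.
\]

\subsection{Main results}

We give a new proof of the main theorem of Baril Boudreau and Petersen
\cite[Theorem D]{BP1} and of its consequences \cite[Corollaries E and F]{BP1}.

\begin{intthm}[Corollary \ref{coro:final}]\label{thmA}
For every $g$ there is an integer $c_1=c_1(g)$ with the following property. If
$A/K$ satisfies {\rm(H)}, then there is a finite set $\Sigma\subset\Ll$ such
that, with $L=\Ll\setminus\Sigma$ and $c=c_1$,
\begin{enumerate}
\item[(a)] $[\GGG_\ell^{(q)}:G_\ell]\le c$ for every $\ell\in L$;
\item[(b)] $[\HHH_\ell^{(q)}:C_\ell]\le c$ for every $\ell\in L$;
\item[(c)] $y^{c!}\in G_L$ for every $y\in\GGG_L^{(q)}$;
\item[(d)] $y^{c!}\in C_L$ for every $y\in\HHH_L^{(q)}$.
\end{enumerate}
\end{intthm}

\begin{intcoro}[Corollary \ref{coro:final}]\label{corB}
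If $A/K$ satisfies {\rm(H)}, then {\rm(a)--(d)} hold with $L=\Ll$ and an integer
$c$ depending on $A/K$.
\end{intcoro}

Both follow from one statement, which does not need (H). Let $\SSS_\ell$ be the
derived group of the identity component $\GGG_\ell^\circ$, and put
\[
S_\ell=\SSS_\ell(\Zz_\ell),\qquad N_\ell=S_\ell\cap G_\Ll .
\]
In this intersection $S_\ell$ is placed in the $\ell$-th factor. So $N_\ell$
consists of the elements of $S_\ell$ induced by a Galois automorphism that acts
trivially on all the other Tate modules. It is a closed normal subgroup of
$G_\ell$.

\begin{intthm}[Theorem \ref{thm:core}]\label{thmC}
The index $[S_\ell:N_\ell]$ is finite for every $\ell\in\Ll$. For all but
finitely many $\ell$ it is at most an integer $c_0$ that depends only on $g$.
\end{intthm}

In \cite{BP1} the uniform bound is imported from \cite{CHT}, where it is proved
with Deligne's theory of weights, Gabber's torsion-freeness theorem and Nori's
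algebraic envelopes. The passage from one prime to all primes is imported from
\cite{BGP}, which uses the structure of finite linear groups and the orders of
the finite simple groups of Lie type. The more recent papers
\cite[Fact 3.2]{BP2} and \cite[Proposition 2.1]{Chen} also take maximality of
the geometric monodromy as an input. Theorem \ref{thmC} can be deduced from
those results, so our contribution is its proof. We use none of them, and
geometric monodromy groups and reductive group schemes over $\Zz_\ell$ do not
appear. The arithmetic input is Facts \ref{fact:zarhin}--\ref{fact:ram}. The
proof has three steps, each for large $\ell$.
\begin{enumerate}
\item The logarithms of the unipotent elements in the reduction of $G_\ell$ span
the reduction of $\Lie\SSS_\ell$. Indeed, one Frobenius element splits their
span along the root spaces, and irreducibility forces every root to occur.
\item Products of powers of these unipotent elements fill a fixed proportion of
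the reduction of $S_\ell$, by B\'ezout's theorem.
\item Each of them is conjugate to its $a$-th power, for a fixed integer $a>1$.
This produces a commutator that is trivial at all primes except $\ell$.
\end{enumerate}

Several of the ideas are borrowed. Playing a Frobenius torus against the
commutant of the Galois image is the method of Serre \cite{Se86}, Larsen--Pink
\cite{LP} and Wintenberger \cite{Win}, continued in \cite{HL,Zy}. This is the
work closest to step (1), which runs the method on a Lie algebra alone. The span
of the logarithms is due to Nori \cite{Nori}. Lemma \ref{lemm:lie}(a) is a form
of a theorem of Borel and de Siebenthal \cite{BdS}, and model theory was applied
to such questions by Hrushovski and Pillay \cite{HP}. Criteria of the kind used
in step (2) are due to Gabber \cite[Chapter 12]{Katz} and Larsen \cite{Lar}.
Combining Jordan's theorem with a finiteness theorem for unramified extensions
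is Serre's idea \cite{Se13}, as is the lifting from $\Ff_\ell$ to $\Zz_\ell$
\cite[IV.3.4]{Se68}. Lemma \ref{lemm:conn} goes back to Silverberg and Zarhin
\cite{SZ}, and the proof of Corollary \ref{coro:final} condenses the final
argument of \cite[Section 5]{BP1}. We have not found step (3) in the literature.

\subsection{Notation and conventions}

``Almost all $\ell$'' means all $\ell\in\Ll$ outside a finite set depending on
$A/K$. We fix embeddings $\ol\Qq\subset\ol\Qq_\ell$ and write $O$ for the
valuation ring of $\ol\Qq_\ell$. The \emph{reduction} $\ol Y$ of a set
$Y\subset\Mat_n(\Qq_\ell)$ is the image of $Y\cap\Mat_n(\Zz_\ell)$ in
$\Mat_n(\Ff_\ell)$. Reduction preserves the dimension of a linear subspace. We
put $\mfs_\ell=\Lie\SSS_\ell$, and $U_\ell$ is the normal subgroup of
$\ol G_\ell$ generated by its unipotent elements. Finally, we fix a prime
$\ell_0\in\{3,5\}\setminus\{p\}$.

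\section{Preliminaries on monodromy groups}

\begin{fact}[Zarhin, Mori]\label{fact:zarhin}\leavevmode
\begin{enumerate}
\item[(a)] For every $\ell\in\Ll$ the Galois module $T_\ell(A)\otimes\Qq_\ell$
is semisimple, and $\mfg_\ell$ is reductive with one-dimensional center
\cite[Theorem 2]{Za77}, \cite[Theorem 1.2 and Section 6]{Za14}.
\item[(b)] For almost all $\ell$ the Galois module $A[\ell]$ is semisimple, with
endomorphism ring $\End_K(A)\otimes\Ff_\ell$
\cite[Corollaries 2.3(iii) and 2.7]{Za14}.
\end{enumerate}
\end{fact}

By (a), $\GGG_\ell^\circ$ is reductive and $\SSS_\ell$ is semisimple. Since
$\Lie\GGG_\ell$ is the algebraic hull of $\mfg_\ell$, these two Lie algebras
have the same derived algebra \cite[Corollary 7.9]{Bor}. Thus
$[\mfg_\ell,\mfg_\ell]=\mfs_\ell$.

\begin{fact}[Weil, Chebotarev]\label{fact:frob}
Spread $A$ out to an Abelian scheme over a smooth connected $\Ff_p$-variety with
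function field $K$. A point of this variety with values in a finite field
defines, for each $\ell\in\Ll$, a conjugacy class of Frobenius elements in
$G_\ell$. They are semisimple, and their characteristic polynomial lies in
$\Zz[T]$ and is the same for all $\ell$ \cite{Tate}. As the point varies, they
form a dense subset of $G_\ell$ \cite[Theorem 7]{Se65}.
\end{fact}

\begin{fact}\label{fact:ram}\leavevmode
\begin{enumerate}
\item[(a)] If $K=K(A[\ell_0])$, then the inertia groups of all discrete
valuations of $K$ act unipotently on $T_\ell(A)$ for all $\ell\in\Ll$
\cite[IX, 3.5 and 4.7]{SGA7}.
\item[(b)] Some finite extension of $K$ is the function field of a smooth
projective connected $\Ff_p$-variety $\mathcal X$ \cite[Theorem 4.1]{dJ}.
\item[(c)] The function field of such an $\mathcal X$ has only finitely many
separable extensions of a given degree that are unramified in codimension one.
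Indeed, they come from \'etale covers of $\mathcal X$, and $\pi_1(\mathcal X)$
is topologically finitely generated \cite[X, 3.1 and 2.9]{SGA1}.
\end{enumerate}
\end{fact}

\begin{lemm}\label{lemm:conn}
If $K=K(A[\ell_0])$, then every $\GGG_\ell$ is connected. In general
$[\GGG_\ell:\GGG_\ell^\circ]\le5^{n^2}$.
\end{lemm}

\begin{proof}
If $K=K(A[\ell_0])$, the roots of a Frobenius polynomial lie in the torsion-free
group $1+\ell_0\ol\Zz_{\ell_0}$. The group they generate is the character group
of the Zariski closure of the powers of the Frobenius element in $G_\ell$. This
closure is therefore a torus, and lies in $\GGG_\ell^\circ$. By density,
$\GGG_\ell=\GGG_\ell^\circ$. The second claim follows from
$[K(A[\ell_0]):K]\le5^{n^2}$.
\end{proof}

\section{Unipotent matrices in large characteristic}

This section does not involve $A$. Let $\ell>2n$. For nilpotent, respectively
unipotent, $n\times n$ matrices over a field, $\exp$ and $\log$ denote the usual
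series with the terms of degree $\ge n$ omitted.

\begin{lemm}\label{lemm:exp}
The full series $\exp$ and $\log$ are inverse bijections between the matrices in
$\Mat_n(\Zz_\ell)$ with nilpotent reduction and those with unipotent reduction,
and they commute with reduction. If $X$ has nilpotent reduction and
$\MMM\subset\GL_{n,\Qq_\ell}$ is an algebraic subgroup, then
$\exp X\in\MMM(\Zz_\ell)$ if and only if $X\in\Lie\MMM$.
\end{lemm}

\begin{proof}
As $X^n\equiv0\bmod\ell$ and $v_\ell(j!)\le j/(\ell-1)$, the matrix $X^j/j!$ has
valuation at least $\lfloor j/n\rfloor-\lfloor j/2n\rfloor$. This number is
non-negative, is positive for $j\ge n$, and tends to infinity. The same bound
applies to the terms of $\log(1+X)$ and of the two composite series, which gives
the first assertion. A power series that converges on $\Zz_\ell$ and vanishes on
$\Zz$ is zero. So both conditions of the second assertion say that the power
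series $\exp(tX)$ satisfies the equations of $\MMM$.
\end{proof}

Recall that a Cartan subalgebra is a nilpotent subalgebra equal to its own
normalizer.

\begin{lemm}\label{lemm:lie}
Let $E$ be a field whose characteristic is zero or large in terms of $n$, and
let $\mfs\subset\Mat_n(E)$ be a Lie subalgebra.
\begin{enumerate}
\item[(a)] Suppose that $E$ is algebraically closed, $E^n=\bigoplus W_i$ and
$\mfs\subset\bigoplus\mathfrak{sl}(W_i)$. Let $\mfn\subset\mfs$ be a subalgebra
that is irreducible on each $W_i$ and is normalized by a Cartan subalgebra
$\mft$ of $\mfs$. Then $\mfn=\mfs$, and the Killing form of $\mfs$ is
non-degenerate.
\item[(b)] Suppose that the Killing form of $\mfs$ is non-degenerate, and let
$X\in\mfs$ be a nilpotent matrix. Then $hXh^{-1}=4X$ for some product $h$ of
four exponentials of nilpotent matrices in $\mfs$.
\end{enumerate}
\end{lemm}

\begin{proof}
For fixed $n$, each part is a first-order sentence in the language of rings, as
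one sees by quantifying over bases of the subspaces involved. By the compactness
theorem, applied to algebraically closed fields in (a) and to fields in (b), it
is enough to treat characteristic zero.

(a) The algebra $\mfs$ is reductive, since it has a faithful semisimple module.
Its center acts on each $W_i$ by scalars of trace zero, so $\mfs$ is semisimple.
Being $\mft$-stable, $\mfn$ is the sum of $\mfn\cap\mft$ and of the root spaces
$\mfs_\beta$ for $\beta$ in some set $\Psi$ of roots. The root spaces generate
$\mfs$, so we must show that every root $\alpha$ lies in $\Psi$.

Choose a weight vector $w$ in some $W_i$ with $\mfs_\alpha w\ne0$. As $w$
generates $W_i$ under $\mfn$, comparing weights gives
$\alpha=\beta_1+\dots+\beta_s$ with all $\beta_j\in\Psi$. We show by induction
on $s$ that every root of this form lies in $\Psi$. Since $(\alpha,\alpha)>0$,
some $(\alpha,\beta_j)$ is positive. Then either $\alpha=\beta_j$, or
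$\alpha-\beta_j$ is a root. In the second case $\alpha-\beta_j\in\Psi$ by
induction, and $\mfs_\alpha=[\mfs_{\alpha-\beta_j},\mfs_{\beta_j}]\subset\mfn$.

(b) The Jacobson--Morozov theorem \cite[VIII, \S11, no.~2]{Bou} gives a
homomorphism $\varphi:\SL_2\to\GL_n$ over $E$ whose differential takes values in
$\mfs$ and sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to
$X$. The matrix $\mathrm{diag}(2,1/2)$ is a product of four elementary matrices.
Let $h$ be its image under $\varphi$.
\end{proof}

\begin{lemm}\label{lemm:count}
There is an integer $c_0=c_0(n)$ with the following property. Let $\ell>2n^5$,
let $\SSS\subset\GL_{n,\Qq_\ell}$ be connected semisimple of dimension $d$, and
put $S=\SSS(\Zz_\ell)$. If a subgroup $U\subset\ol S$ contains unipotent
elements $u_1,\dots,u_d$ with linearly independent logarithms, then
$[\ol S:U]\le c_0$.
\end{lemm}

\begin{proof}
We first bound $\#\ol S$ from above. The group $\SSS\subset\SL_n$ is closed in
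the affine space $\Mat_n$. Over $\ol\Qq_\ell\cong\mathbb C$ there are only
finitely many conjugacy classes of connected semisimple subgroups of $\GL_n$, so
the degree of $\SSS$ is at most some $\delta=\delta(n)$. The closure of $\SSS$
in $\mathbb P^{n^2}_{\Zz_\ell}$ is flat, so its special fibre has pure dimension
$d$ and degree at most $\delta$. Its affine part contains $\ol S$ and has at
most $\delta\ell^d$ points over $\Ff_\ell$. For the last bound, cut each
geometric component by the $\ell$ hyperplanes on which a non-constant coordinate
takes a value in $\Ff_\ell$, and use induction on $d$.

We now bound $\#U$ from below. Put $X_i=\log u_i$. The polynomial map
\[
\phi(t_1,\dots,t_d)=\exp(t_1X_1)\cdots\exp(t_dX_d)
\]
has degree at most $n^3$ and sends $\Ff_\ell^d$ into $U$. Compose it with a
linear map $\Mat_n(\Ff_\ell)\to\Ff_\ell^d$ that takes the $X_i$ to the standard
basis. The Jacobian determinant of the composite is $1$ at the origin and has
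degree at most $n^5$. Hence it is non-zero at no fewer than
$\ell^d-n^5\ell^{d-1}\ge\ell^d/2$ points of $\Ff_\ell^d$. These points are
isolated in their fibres, so by B\'ezout's theorem a fibre contains at most
$n^{3d}$ of them. Thus $\#U\ge\ell^d/(2n^{3d})$, and we can take
$c_0=2\delta n^{3n^2}$.
\end{proof}

\section{The Galois image modulo \texorpdfstring{$\ell$}{l}}\label{sec:modl}

A finite extension of $K$ leaves $S_\ell$ unchanged and can only shrink
$N_\ell$. For the proof of Theorem \ref{thmC} we may therefore assume, and in
this section we do assume, that
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{$K=K(A[\ell_0])$, all endomorphisms of $A_{\ol K}$ are
defined over $K$, and $K$ is the function field of a smooth projective variety
$\mathcal X$.}
\end{equation}
In particular, every $\GGG_\ell$ is connected. We consider only primes
$\ell>2n$.

\begin{lemm}\label{lemm:irred}
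For almost all $\ell$ there is a $G_\ell$-stable decomposition
$O^n=\bigoplus\Lambda_i$ such that $U_\ell$ is irreducible on each
$W_i=\Lambda_i\otimes_O\ol\Ff_\ell$.
\end{lemm}

\begin{proof}
By Jordan's theorem \cite[Th\'eor\`eme $3'$]{Se13} there is an integer $J=J(n)$
such that a finite subgroup of $\GL_{n^2}(\ol\Ff_\ell)$ of order prime to $\ell$
has an Abelian subgroup of index at most $J$. Let $K'$ be the compositum of the
separable extensions of $K$ of degree at most $nJ$ that are unramified in
codimension one on $\mathcal X$. It is finite over $K$ by Fact
\ref{fact:ram}(c).

The algebra $\End(A)\otimes\ol\Qq$ is a product of matrix algebras. Let the
$e_i$ be its diagonal matrix units. For almost all $\ell$ they lie in
$\End(A)\otimes O$, and we put $\Lambda_i=e_iO^n$. Then $e_i\End(A)e_i$ acts on
$\Lambda_i$ by scalars. By Fact \ref{fact:zarhin}(b) over $K'$, for almost all
$\ell$ the $\Gal(K')$-module $W_i$ is semisimple and has only scalar
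endomorphisms, so it is irreducible.

Let also $\ell>nJ$, and let $H\subset\ol G_\ell$ have index at most $nJ$. The
inertia groups map to $\ell$-groups in $\ol G_\ell$ by Fact \ref{fact:ram}(a),
so they act trivially on $\ol G_\ell/H$. Hence $H$ contains the image of
$\Gal(K')$. We conclude that
\begin{equation}\label{eq:irr}
\text{every subgroup of index at most $nJ$ in $\ol G_\ell$ is irreducible on
$W_i$.}
\end{equation}

Let $D$ be the commutant of $U_\ell$ in $\End(W_i)$. The group
$\ol G_\ell/U_\ell$ has order prime to $\ell$ and acts on $D$ by conjugation. So
a subgroup $H\subset\ol G_\ell$ of index at most $J$ acts diagonalizably on $D$.
Let $f\in D$ be an eigenvector, say $hfh^{-1}=\chi(h)f$ for $h\in H$. Its kernel
is $H$-stable, so $f$ is invertible by \eqref{eq:irr}. Taking determinants gives
$\chi^{\dim W_i}=1$. Thus $f$ commutes with the subgroup $\ker\chi$, of index at
most $nJ$ in $\ol G_\ell$, and $f$ is scalar by \eqref{eq:irr}. Hence $D$
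consists of scalars. By Clifford's theorem $W_i$ is semisimple under the normal
subgroup $U_\ell$, so it is irreducible under $U_\ell$.
\end{proof}

\begin{lemm}\label{lemm:cartan}
For almost all $\ell$, the Lie algebra $\ol\mfs_\ell\otimes\ol\Ff_\ell$ has a
Cartan subalgebra that normalizes each of its $\ol G_\ell$-stable subspaces.
\end{lemm}

\begin{proof}
Choose a point in Fact \ref{fact:frob} for which the set $R\subset\ol\Qq$ of
quotients of two Frobenius eigenvalues has the largest possible cardinality.
This choice does not depend on $\ell$. For almost all $\ell$ the elements of $R$
remain distinct in $\ol\Ff_\ell$. Fix such an $\ell$, let $F\in G_\ell$ be a
Frobenius element at our point, and let $\TTT$ be a maximal torus of $\GGG_\ell$
over $\ol\Qq_\ell$ that contains $F$.

The condition that $\Ad x$ have at most $\#R$ distinct eigenvalues on $\Mat_n$
is Zariski closed. It holds for all Frobenius elements, hence on all of
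$\GGG_\ell$. So $\TTT$ has at most $\#R$ weights on $\Mat_n$. Their values at
$F$ make up $R$. Therefore distinct weights on $\Mat_n$ take distinct values at
$F$, even in $\ol\Ff_\ell$. The same follows for the weights on
$\ol\Qq_\ell^{\,n}$, whose quotients are weights on $\Mat_n$. By Lagrange
interpolation, the projectors onto the weight spaces of these two
representations lie in $O[\Ad F]$ and $O[F]$ respectively.

The root decomposition of $\mfs_\ell\otimes\ol\Qq_\ell$ thus induces a
decomposition of its intersection with $\Mat_n(O)$. Reducing it, we obtain
\[
\ol\mfs_\ell\otimes\ol\Ff_\ell=\mft\oplus\bigoplus_\alpha\ol\Ff_\ell X_\alpha .
\]
The summands are the eigenspaces of $\Ad F$, the algebra $\mft$ is Abelian, and
$\mft$ acts on each summand by scalars. So $\mft$ normalizes every
$\Ad F$-stable subspace. A coroot $H_\alpha$ acts by an integer on each weight
space of $\ol\Qq_\ell^{\,n}$, so it lies in $O[F]$. Its reduction belongs to
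$\mft$ and multiplies $X_\alpha$ by $2\neq0$. Hence $\mft$ is its own
normalizer.
\end{proof}

\begin{prop}\label{prop:span}
For almost all $\ell$ the following hold.
\begin{enumerate}
\item[(a)] The logarithms of the unipotent elements of $\ol G_\ell$ span
$\ol\mfs_\ell$, and the Killing form of $\ol\mfs_\ell$ is non-degenerate.
\item[(b)] The group $U_\ell$ is a subgroup of $\ol S_\ell$ of index at most
$c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mfn\subset\Mat_n(\Ff_\ell)$ be the span of these logarithms. It is stable
under conjugation by $\ol G_\ell$. Let $u\in\ol G_\ell$ be unipotent and put
$X=\log u$. For $Y\in\mfn$, the polynomial $\exp(tX)Y\exp(-tX)$ has degree less
than $\ell$ and takes values in $\mfn$ at all $t\in\Ff_\ell$. So its linear
coefficient $[X,Y]$ lies in $\mfn$, and $\mfn$ is a Lie algebra. Since $u$ is a
polynomial in $X$, Lemma \ref{lemm:irred} shows that $\mfn$ is irreducible on
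each $W_i$.

Next we check that $\mfn\subset\ol\mfs_\ell$. Lift $u$ to $x\in G_\ell$. By
Lemma \ref{lemm:exp} we can write $\log x=Z+Y$, with $Z$ central in
$\Lie\GGG_\ell$ and $Y\in\mfs_\ell$. The $\GGG_\ell$-module
$\Lambda_i\otimes\ol\Qq_\ell$ is irreducible because $W_i$ is, and the
semisimple algebra $\mfs_\ell$ acts on it with trace zero. So $Z$ acts on it by
the scalar $\tr(\log x\,|\,\Lambda_i)/\rk\Lambda_i$. This scalar lies in the
maximal ideal of $O$, because $X$ is nilpotent and $\ell>n$. Hence $Y$ is
integral and reduces to $X$.

Part (a) now follows from Lemma \ref{lemm:cartan} and Lemma \ref{lemm:lie}(a),
applied over $\ol\Ff_\ell$. By Lemma \ref{lemm:exp}, the exponential of a
nilpotent matrix in $\ol\mfs_\ell$ lies in $\ol S_\ell$. So
$U_\ell\subset\ol S_\ell$, and Lemma \ref{lemm:count} gives (b).
\end{proof}

\section{Proof of the main results}

\begin{thm}\label{thm:core}\leavevmode
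\begin{enumerate}
\item[(a)] For almost all $\ell$ we have $[S_\ell:N_\ell]\le c_0$.
\item[(b)] For every $\ell\in\Ll$ the group $N_\ell$ is open in $S_\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume \eqref{star}. Commutators in $G_\ell$ then lie in $S_\ell$. So a
commutator in $G_\Ll$ belongs to $N_\ell$ as soon as its components at all
$\ell'\ne\ell$ are trivial. If $P\subset G_\Ll$ is a pro-$\ell$ group and
$\ell'\ne\ell$, then its image $P_{\ell'}$ in $\GL_n(\Zz_{\ell'})$ is a finite
$\ell$-group, since it injects into $\GL_n(\Ff_{\ell'})$.

(a) Let $u\in\ol G_\ell$ be unipotent. We claim that $u\in\ol N_\ell$.
Proposition \ref{prop:span}(a) and Lemmas \ref{lemm:lie}(b) and \ref{lemm:exp}
give $h\in\ol S_\ell$ with $huh^{-1}=u^4$. By Proposition \ref{prop:span}(b),
$h^{c_0!}$ lies in $\ol G_\ell$. It conjugates $u$ to $u^a$, where $a=4^{c_0!}$.

Let $B\subset G_\Ll$ be the inverse image of $\langle u\rangle$, let $P$ be a
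Sylow pro-$\ell$ subgroup of $B$, and let $x\in P$ lift $u$. Any lift
$y\in G_\Ll$ of $h^{c_0!}$ normalizes $B$. The Sylow subgroups of $B$ are
conjugate, so after multiplying $y$ by an element of $B$ we may assume that $y$
normalizes $P$. This does not change its action on $\langle u\rangle$.

Let $\ell'\ne\ell$. The irreducible representations of $P_{\ell'}$ have
$\ell$-power degree, and $\ell>n$. So $\ol\Qq_{\ell'}^{\,n}$ is the sum of at
most $n$ common eigenspaces of $P_{\ell'}$. They are permuted by $y$, hence
preserved by $y^{n!}$, and so $y^{n!}$ centralizes $P_{\ell'}$. Therefore
\[
y^{n!}\,x\,y^{-n!}\,x^{-1}\in N_\ell .
\]
The reduction of this element is $u^{a^{n!}-1}$. This proves the claim once we
exclude the primes dividing $a^{n!}-1$.

We now have $U_\ell\subset\ol N_\ell$, so $[\ol S_\ell:\ol N_\ell]\le c_0$. It
remains to see that $N_\ell$ contains the kernel of $S_\ell\to\ol S_\ell$. By
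the claim and Proposition \ref{prop:span}(a), there are
$x_1,\dots,x_d\in N_\ell$ with unipotent reduction such that the reductions of
the $\log x_i$ span $\ol\mfs_\ell$. Let $s\in S_\ell$ satisfy
$s\equiv1\bmod\ell^r$ with $r\ge1$. Then $s=\exp(\ell^rY)$ with
$Y\in\mfs_\ell\cap\Mat_n(\Zz_\ell)$. Choose integers $b_i$ with
$Y\equiv\sum b_i\log x_i\bmod\ell$. Then
\[
s\equiv1+\ell^rY\equiv x_1^{b_1\ell^r}\cdots x_d^{b_d\ell^r}\pmod{\ell^{r+1}} .
\]
As $N_\ell$ is closed, successive approximation gives $s\in N_\ell$.

(b) Let $P$ be a Sylow pro-$\ell$ subgroup of $G_\Ll$. A representation of a
finite $\ell$-group over $\ol\Qq_{\ell'}$ is monomial, so the $n!$-th powers in
$P_{\ell'}$ commute with one another. Hence the commutator of $x^{n!}$ and
$y^{n!}$ lies in $N_\ell$ for all $x,y\in P$. The image of $P$ in $G_\ell$ is
open, so its $n!$-th powers form a neighbourhood of $1$. Thus $G_\ell/N_\ell$
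has an Abelian Lie algebra, and
$\Lie N_\ell\supset[\mfg_\ell,\mfg_\ell]=\mfs_\ell=\Lie S_\ell$.
\end{proof}

\begin{coro}\label{coro:final}
Theorem \ref{thmA} holds with $c_1=2\cdot5^{n^2}c_0$, and Corollary \ref{corB}
holds.
\end{coro}

\begin{proof}
We work over the original field $K$. By (H) and Fact \ref{fact:zarhin}(a) we
have $\mfg_\ell=\Qq_\ell\,\mathrm{Id}\oplus\mfs_\ell$. This is the Lie algebra
of $\mathbb G_m\cdot\SSS_\ell$, so $\GGG_\ell^\circ=\mathbb G_m\cdot\SSS_\ell$.
Let $Q_\ell$ be the kernel of $m$ on $\GGG_\ell(\Zz_\ell)$. The character $m$ is
trivial on $\SSS_\ell$ and squares homotheties, so
$Q_\ell\cap\GGG_\ell^\circ(\Qq_\ell)=\pm S_\ell$. Lemma \ref{lemm:conn} gives
\[
[Q_\ell:N_\ell]\le2\cdot5^{n^2}\,[S_\ell:N_\ell].
\]
In view of Theorem \ref{thm:core}, it is enough to prove (a)--(d) for any $L$
and $c$ such that $[Q_\ell:N_\ell]\le c$ for all $\ell\in L$.

Since $m(G_\ell)=\langle q_\ell\rangle$, we have $\GGG_\ell^{(q)}=Q_\ell G_\ell$.
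So $[\GGG_\ell^{(q)}:G_\ell]=[Q_\ell:Q_\ell\cap G_\ell]\le c$, which is (a).

Let $y\in\GGG_L^{(q)}$, and choose $x\in G_L$ with $m(x)=m(y)$. As $x_\ell$
normalizes $N_\ell$, the rule $wN_\ell\mapsto y_\ell wx_\ell^{-1}N_\ell$ defines
a permutation of $Q_\ell/N_\ell$. Its $c!$-th power is the identity, so
$y^{c!}x^{-c!}\in\prod_{\ell\in L}N_\ell$. The closed group $G_L$ contains each
factor $N_\ell$ by definition, hence the whole product. This proves (c).

Finally, $\HHH_L^{(q)}\subset\GGG_L^{(q)}$ because
$\mathbb G_m\subset\GGG_\ell$, and $C_L=G_L\cap\HHH_L^{(q)}$. The same holds
with $\{\ell\}$ in place of $L$. So (b) follows from (a), and (d) from (c).
\end{proof}

\end{document}
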